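# Two-Parameter Bäcklund–Darboux Transformations and Consistent Discretizations of the $N=2$, $a=-2$ Supersymmetric KdV Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The potential $N=2$, $a=-2$ supersymmetric KdV equation is shown to be equivalent to the $gl(1|1)$ matrix KdV equation together with one zero mode of its Lax operator. All its normalized nondegenerate Darboux transformations are obtained, with their time dependence. They include a Bäcklund transformation with two independent spectral parameters, of which the transformation of Mao and Liu is the equal-parameter case. The superposition formula contains no derivatives. It defines a lattice system that has a Lax pair and is consistent in every dimension. A full continuum limit and multi-soliton solutions are derived, and an obstruction to the usual Hirota substitution is proved.

**Key words:** supersymmetric KdV equation, matrix KdV equation, Darboux transformation, Bäcklund transformation, multidimensional consistency

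## 1 Introduction

Supersymmetric versions of the Korteweg–de Vries (KdV) equation are a standard testing ground for the methods of soliton theory. The $N=1$ version is due to Manin and Radul [1]. The $N=2$ version, due to Laberge and Mathieu [2], is the family
$$
J_t=-J_{xxx}+3(J\mathcal D_1\mathcal D_2J)_x+\tfrac12(a-1)(\mathcal D_1\mathcal D_2J^2)_x+3aJ^2J_x ,
$$
where $J$ is a bosonic superfield and $\mathcal D_i=\partial_{\theta_i}+\theta_i\partial_x$. It is denoted by SKdV$_a$ and is integrable for $a=-2,1,4$ [2, 3].

For $a=-2$, Inami and Kanno [4] gave a scalar Lax pair and a gauge transformation to the Manin–Radul hierarchy (see also [5]). Mao and Liu [6] constructed a Darboux transformation and the spatial part of a Bäcklund transformation, using a bosonic and a fermionic eigenfunction with a common eigenvalue. They derived a superposition formula involving superderivatives, read it as a lattice system, and computed its straight continuum limit. Darboux and Bäcklund transformations for $a=1$ were later found in [7].

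Hirota's method has been less successful for $a=-2$. The solitons of Ghosh and Sarma [8] require the relations $k_i\zeta_j=k_j\zeta_i$ between wave numbers and fermionic parameters, and further special solutions appear in [9]. A proper bilinear form is listed as missing in [6] and remains an open project in [10].

The purpose of this paper is to extend the results of [6] as follows.

- The potential SKdV$_{-2}$ equation is identified with a matrix KdV equation plus a zero mode (Proposition 1).
- Darboux transformations of every even order are constructed and classified (Proposition 2). Already at lowest order there are transformations that are not products of those in [6] (Proposition 3).
- The lattice system of [6] is embedded in a derivative-free system with two spectral parameters per direction, and multidimensional consistency is proved (Propositions 4 and 5).
- Solitons with unconstrained fermionic parameters are obtained. One of them rules out logarithmic Hirota substitutions with the classical bosonic limit (Propositions 7 and 8).

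Several tools are borrowed. Super-Wronskian formulas for the Manin–Radul operator are due to Liu and Mañas [11]. Li, Shemyakova and Voronov [12] classified monic intertwiners on the superline by invariant subspaces, and Proposition 2 adapts their idea to the SKdV$_{-2}$ flow. Darboux transformations with a matrix eigenvalue are known from [13, 14], and noncommutative lattice KdV equations and their consistency from [15, 16]. We have not found Proposition 1, which makes the matrix methods applicable, in the literature.

Section 2 gives the matrix form and the transformations, and Section 3 the superposition formula. Sections 4 and 5 treat the lattice system and its continuum limit. Section 6 deals with solitons and the Hirota substitution.

## 2 Bäcklund–Darboux Transformations

All functions are smooth and take values in a finitely generated complex Grassmann algebra. An even quantity is invertible when its body (numerical part) is nonzero. All statements are local and hold where the inverses that occur exist.

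Write $\theta=\theta_1$, $\mathcal D=\mathcal D_1$ and $\partial=\partial_x$. As recalled in [6], the substitution $J=-\frac i2u+\theta_2(\beta-\frac12\mathcal Du)$ turns SKdV$_{-2}$ into the Inami–Kanno system, whose Lax operator is
$$
L=\partial^2-u\partial-\beta\mathcal D. \tag{1}
$$
With $u=2(\ln v)_x$ and $\beta=2\gamma_x$, its potential form is
$$
\begin{aligned}
(\ln v)_t&=-(\ln v)_{xxx}-6(\mathcal D\ln v)_x\gamma_x+2(\ln v)_x^3,\\
\gamma_t&=-\gamma_{xxx}+6\gamma_x\big(\mathcal D\gamma_x-(\ln v)_{xx}+(\ln v)_x^2\big).
\end{aligned}\tag{2}
$$
We introduce components by
$$
\ln v=r+\theta(\sigma+\chi),\qquad \gamma=\sigma+\theta q,\qquad p=e^r,\qquad m=r_x^2-r_{xx}.
$$
Then (2) is equivalent to
$$
\begin{aligned}
r_t&=-r_{xxx}+2r_x^3+6\sigma_x\chi_x, &&\text{(3a)}\\
\chi_t&=-\chi_{xxx}+6\chi_x(q_x+r_x^2), &&\text{(3b)}\\
\sigma_t&=-\sigma_{xxx}+6\sigma_x(q_x+m), &&\text{(3c)}\\
q_t&=-q_{xxx}+6q_x(q_x+m)-6\sigma_x(2r_x\chi_x-\chi_{xx}). &&\text{(3d)}
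\end{aligned}
$$

### The matrix form

Let $\mathcal A$ be the associative algebra of matrices $X=(X_{ij})_{i,j=0,1}$ with even diagonal and odd off-diagonal entries, and let $\operatorname{str}X=X_{00}-X_{11}$. A *vector* is a column whose first entry is even and whose second entry is odd. Put
$$
e=\begin{pmatrix}1\\0\end{pmatrix},\qquad N(\alpha)=\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix},\qquad G=pN(\chi),\qquad y=G^{-1}e=\frac1p\begin{pmatrix}1\\-\chi\end{pmatrix}.
$$

**Lemma.** *A matrix $X\in\mathcal A$ is determined by $Xy$, $X_{01}$ and $\operatorname{str}X$, and these data may be prescribed freely.*

Indeed, the first entry of $Xy$ gives $X_{00}$, the supertrace then gives $X_{11}$, and the second entry of $Xy$ gives $X_{10}$.

Define $Q\in\mathcal A$ by
$$
Qy=y_{xx},\qquad Q_{01}=2\sigma_x,\qquad \operatorname{str}Q=-2q_x. \tag{4}
$$
Explicitly,
$$
Q=(m+2\sigma_x\chi)\,1+\begin{pmatrix}0&2\sigma_x\\ 2q_x\chi+2r_x\chi_x-\chi_{xx}&2q_x\end{pmatrix}.
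$$
Set
$$
\mathcal L=\partial^2-Q,\qquad P=-4\partial^3+6Q\partial+3Q_x .
$$

Identify a superfield $f+\theta g$ with the column $(f,g)^T$. An even superfield $c=c_0+\theta c_1$, and the operator $(\alpha+\theta\alpha')\mathcal D$ with $\alpha$ odd, then act as
$$
[c]=\begin{pmatrix}c_0&0\\c_1&c_0\end{pmatrix}\qquad\text{and}\qquad \begin{pmatrix}0&\alpha\\-\alpha\partial&\alpha'\end{pmatrix}. \tag{5}
$$
Hence
$$
L=\partial^2-2G_xG^{-1}\partial-2\begin{pmatrix}0&\sigma_x\\0&q_x\end{pmatrix}=G\mathcal LG^{-1}. \tag{6}
$$
The last equality follows from the Lemma: both zeroth-order terms annihilate $e$, and they have the same $01$ entry and supertrace.

Now consider, for an $\mathcal A$-valued function $W$, the system
$$
W_t+W_{xxx}+6W_x^2=0,\qquad \mathcal Ly=0,\qquad y_t=Py,\qquad\text{where }Q=-2W_x. \tag{7}
$$
Given a solution, read off $p,\chi$ from $y$, and put $\sigma=-W_{01}$ and $q=\operatorname{str}W$. Then (4) holds, and $Py=-y_{xxx}+3Qy_x$. Using $y_x=-r_xy-p^{-1}(0,\chi_x)^T$ and the explicit form of $Q$, we find
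$$
\begin{aligned}
G(y_t+y_{xxx}-3Qy_x)&=-\begin{pmatrix}r_t+r_{xxx}-2r_x^3-6\sigma_x\chi_x\\ \chi_t+\chi_{xxx}-6\chi_x(q_x+r_x^2)\end{pmatrix},\\
(Q^2)_{01}&=4\sigma_x(q_x+m),\\
\operatorname{str}Q^2&=-4q_x(q_x+m)+4\sigma_x(2r_x\chi_x-\chi_{xx}).
\end{aligned}
$$
Therefore, under (4), system (3) is the same as
$$
y_t=-y_{xxx}+3Qy_x,\qquad \sigma_t=-\sigma_{xxx}+\tfrac32(Q^2)_{01},\qquad q_t=-q_{xxx}-\tfrac32\operatorname{str}Q^2. \tag{8}
$$
The last two equations are the $01$ entry and the supertrace of the equation for $W$. So (7) implies (3).

Conversely, start from a solution of (8) and set
$$
E=[P,\mathcal L]-\mathcal L_t=Q_t+Q_{xxx}-3(Q^2)_x .
$$
The equations $\mathcal Ly=0$ and $y_t=Py$ give $Ey=0$. Differentiating the last two equations of (8) in $x$ gives $E_{01}=\operatorname{str}E=0$. By the Lemma, $E=0$.

Thus the equations $W_x=-\frac12Q$ and $W_t=\frac12Q_{xx}-\frac32Q^2$ are compatible. By (4) and (8), $W_{01}+\sigma$ and $\operatorname{str}W-q$ are constant, and we may take them to be zero. We have proved the following.

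**Proposition 1.** *The formulas $y=p^{-1}(1,-\chi)^T$, $\sigma=-W_{01}$ and $q=\operatorname{str}W$ map the solutions of (7), with the first entry of $y$ invertible, onto the solutions of (2). The solution of (2) determines $y$. It determines $W$ up to a constant matrix with zero $01$ entry and zero supertrace.*

### Transformations of arbitrary order

Let $\phi_0,\dots,\phi_{2n-1}$ be superfields, with $\phi_j$ of parity $j$. Write the $2\times2n$ matrix of their columns as $G\Phi$, and suppose that
$$
\mathcal L\Phi=\Phi\Lambda,\qquad \Phi_t=P\Phi, \tag{9}
$$
where $\Lambda$ is any constant even supermatrix of size $n|n$. By (6), the first equation says that $L\phi_j=\sum_i\phi_i\Lambda_{ij}$. The two equations are compatible because $E=0$.

Let $\mathcal V=(\mathcal D^i\phi_j)_{i,j=0}^{2n-1}$, and let $\mathcal V'$ be $\mathcal V$ with its top row replaced by $(\mathcal D^{2n}\phi_j)$. We assume that both are invertible and put
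$$
\tau=\operatorname{Ber}\mathcal V,\qquad \tau'=\operatorname{Ber}\mathcal V'.
$$
At $\theta=0$, $\mathcal V$ is the block Wronski matrix of $G\Phi$. So there is a unique operator
$$
T=\partial^n-S\partial^{n-1}+\cdots
$$
with coefficients in $\mathcal A$ such that $T\Phi=0$. Any differential operator annihilating $\Phi$ has $T$ as a right factor, since the remainder has lower order and annihilates $\Phi$. Applying this to $T\mathcal L$ and $T_t+TP$ gives differential operators $\tilde{\mathcal L}$ and $\tilde P$ with
$$
T\mathcal L=\tilde{\mathcal L}T,\qquad T_t+TP=\tilde PT .
$$
Comparing the leading coefficients shows that $\tilde{\mathcal L}=\partial^2+2\tilde W_x$, where $\tilde W=W+S$.

For the time part we use the formal square root
$$
K=\mathcal L^{1/2}=\partial-\tfrac12Q\partial^{-1}+\tfrac14Q_x\partial^{-2}-\tfrac18(Q_{xx}+Q^2)\partial^{-3}+\cdots .
$$
It satisfies $K^3=-\frac14P+\rho\,\partial^{-1}+\cdots$ with $\rho=\frac18(3Q^2-Q_{xx})$, and the equation for $W$ reads $W_t=-4\rho$. Since $TKT^{-1}=\tilde K$,
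$$
\tilde P=T_tT^{-1}+TPT^{-1}=-4\tilde K^3+(4\rho-S_t)\partial^{-1}+\cdots .
$$
The differential part shows that $\tilde P$ is $P$ with $Q$ replaced by $\tilde Q$. The coefficient of $\partial^{-1}$ must vanish, so $S_t=4\rho-4\tilde\rho$, that is, $\tilde W_t=-4\tilde\rho$. Hence $(\tilde W,\tilde y)=(W+S,\,Ty)$ solves (7).

To return to superfields, let
$$
\hat T=\mathcal D^{2n}+a_1\mathcal D^{2n-1}+\dots+a_{2n}
$$
be the operator annihilating all $\phi_j$, and write $a_1=\alpha+\theta\alpha'$. By (5),
$$
N(\alpha)\hat T=\partial^n+\begin{pmatrix}c&\alpha\\ *&c+\alpha'\end{pmatrix}\partial^{n-1}+\cdots,\qquad c=a_2|_{\theta=0}.
$$
This operator is monic and annihilates $G\Phi$, so it equals
$$
GTG^{-1}=\partial^n-(GSG^{-1}+nG_xG^{-1})\partial^{n-1}+\cdots .
$$
Comparing $01$ entries and supertraces gives $\alpha=-S_{01}$ and $\alpha'=\operatorname{str}S$. Thus $\tilde\gamma=\gamma+a_1$.

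Next, $G=[v]N(-\sigma)$, and all matrices of the forms $[c]$ and $N(\alpha)$ commute. From $\hat T1=a_{2n}$ we obtain
$$
Ty=G^{-1}N(\alpha)[a_{2n}]e=\big([v/a_{2n}]N(-\tilde\sigma)\big)^{-1}e .
$$
Hence $\tilde v=v/a_{2n}$ and $\tilde GTG^{-1}=a_{2n}^{-1}\hat T$.

It remains to compute $a_1$ and $a_{2n}$. We have $\mathcal V'=Y\mathcal V$, where $Y$ is the identity matrix with its top row replaced by $(-a_{2n},\dots,-a_1)$. So $a_{2n}=-\tau'/\tau$. For an auxiliary odd constant $\epsilon$, the operator $\epsilon\mathcal D$ is an even derivation. The only nonzero diagonal entry of $(\epsilon\mathcal D\mathcal V)\mathcal V^{-1}$ is $-\epsilon a_1$, in the last row, which is odd. Taking the supertrace gives $a_1=\mathcal D\ln\tau$.

Conversely, suppose that at some time $t_0$ an even operator $\mathcal T=\sum_{j=0}^{2n}b_j\mathcal D^j$ satisfies $\mathcal TL=\tilde L\mathcal T$, with $\tilde L$ of the form (1). Suppose also that $\mathcal T$ is *nondegenerate* ($b_{2n}$ is invertible) and *normalized* ($b_0=1$). On columns it is an ordinary differential operator of order $n$ with invertible leading coefficient. Its kernel therefore has a basis $\phi_j$ with invertible $\mathcal V$.

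This kernel is invariant under $L$, which gives a constant matrix $\Lambda$. The normalization gives $\mathcal T=a_{2n}^{-1}\hat T$, and (9) extends the basis to times near $t_0$. Since $v$ may be rescaled by a constant, we arrive at the following result.

**Proposition 2.** *For every solution of (2), every $n$ and every $\Lambda$, the superfields*
$$
\tilde v=\mathrm{const}\cdot v\,\frac{\tau}{\tau'},\qquad \tilde\gamma=\gamma+\mathcal D\ln\tau \tag{10}
$$
*solve (2), and $a_{2n}^{-1}\hat T$ intertwines the two Lax operators. Every normalized nondegenerate even intertwiner between operators of the form (1) arises in this way.*

### The two-parameter Bäcklund transformation

Take $n=1$, and put $S=\Phi_x\Phi^{-1}$ and $R=\Phi\Lambda\Phi^{-1}$. Normalizing the new zero mode with a constant $k\ne0$, we have
$$
W_{[1]}=W+S,\qquad ky_{[1]}=y_x-Sy,\qquad S_x+S^2=Q+R,\qquad R_x=[S,R]. \tag{11}
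$$
The temporal part is $S_t=Z_x+[Z,S]$ and $R_t=[Z,R]$, where $Z=\Phi_t\Phi^{-1}=2QS-4SR-Q_x$.

Now choose $\Lambda=\operatorname{diag}(k^2,k^2+\delta)$ with $\delta\in\mathbb C$. Then $\hat T=\partial+\eta\mathcal D+b$, where $\eta=\gamma_{[1]}-\gamma$ and $b=kv/v_{[1]}$. On the kernel of $\hat T$,
$$
\phi_x=-\eta\mathcal D\phi-b\phi,\qquad \mathcal D\phi_x=-(\mathcal D\eta+b)\mathcal D\phi-(\mathcal Db+\eta b)\phi .
$$
Hence $L\phi=\mu\phi+\nu\mathcal D\phi$ on this kernel, with
$$
\mu=b^2-b_x+\eta\mathcal Db+ub,\qquad \nu=\eta(\mathcal D\eta+2b+u)-\eta_x-\beta .
$$
Introduce the odd superfields $\omega=\mathcal D\phi_0/\phi_0$ and $\varpi=\phi_1/\mathcal D\phi_1$. The two eigenvalue equations become
$$
\mu+\nu\omega=k^2,\qquad \nu=(k^2+\delta-\mu)\varpi .
$$
Since $\varpi^2=0$, they are equivalent to $\nu=\delta\varpi$ and $\mu=k^2-\delta\varpi\omega$. Together with $\hat T\phi_0=\hat T\phi_1=0$, this yields
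$$
\begin{aligned}
(v_{[1]}v)_x&=k(v_{[1]}^2-v^2)+\eta\,(v\mathcal Dv_{[1]}-v_{[1]}\mathcal Dv)-\frac{\delta}{k}\,\varpi\omega\,v_{[1]}^2,\\
(\gamma_{[1]}+\gamma)_x&=\Big(\frac{2v_x}{v}+\frac{2kv}{v_{[1]}}+\mathcal D\eta\Big)\eta-\delta\varpi,\\
\mathcal D\omega&=-\eta\omega-\frac{kv}{v_{[1]}},\qquad\quad \mathcal D\varpi=1-\varpi\eta .
\end{aligned}\tag{12}
$$

Conversely, given a solution of (12), define $\phi_0$ and $h$ by $\mathcal D\ln\phi_0=\omega$ and $\mathcal D\ln h=-\eta-b\varpi$, and put $\phi_1=\varpi h$. Then $\mathcal D\phi_1=h$ and $\hat T\phi_0=\hat T\phi_1=0$. The first two equations of (12) give back the eigenvalue equations.

If $\mathcal L\psi=\lambda\psi$, then $\psi_{[1]}=\psi_x-S\psi$ satisfies $\psi_{[1]x}=(\lambda-R)\psi-S\psi_{[1]}$. So the Darboux matrix acting on $(\psi,\psi_x)$ is
$$
M=\begin{pmatrix}1&0\\-S&1\end{pmatrix}\begin{pmatrix}0&1\\ \lambda-R&0\end{pmatrix}\begin{pmatrix}1&0\\-S&1\end{pmatrix},\qquad
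\operatorname{Ber}M=\frac{\lambda-k^2}{\lambda-k^2-\delta}. \tag{13}
$$
The Berezinian is multiplicative, and it equals $1$ for scalar matrices of size $2|2$. This gives the last claim below.

**Proposition 3.** *System (12) is the spatial part of a Bäcklund transformation of (2) with the independent spectral parameters $k^2$ and $k^2+\delta$. For $\delta=0$ its first two equations are the transformation of Mao and Liu [6]. For $\delta\neq0$ its Darboux matrix is not a product of Mao–Liu matrices, their inverses, $\lambda$-independent gauge matrices and scalar functions of $\lambda$.*

## 3 Nonlinear Superposition Formula

Consider two transformations (11) with seeds $\Phi_i$ and data $(S_i,R_i,k_i)$, $i=1,2$. Put $\Delta=S_1-S_2$. By (11),
$$
\Delta y=k_2y_{[2]}-k_1y_{[1]},\qquad \Delta_{01}=\sigma_{[2]}-\sigma_{[1]},\qquad \operatorname{str}\Delta=q_{[1]}-q_{[2]}. \tag{14}
$$
By the Lemma, $\Delta$ is a rational function of the undifferentiated fields.

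After the first transformation, the second seed becomes $(\partial-S_1)\Phi_2=-\Delta\Phi_2$. In the other order, the first seed becomes $\Delta\Phi_1$. Both composites are monic operators of order two annihilating $\Phi_1$ and $\Phi_2$, so they coincide.

Write $\Sigma=W_{[12]}-W$. By (11), the common operator is
$$
(\partial-\Sigma+S_i)(\partial-S_i)=\partial^2-\Sigma\partial+\Sigma S_i-Q-R_i,\qquad i=1,2 .
$$
Comparing the two expressions gives $\Sigma\Delta=R_1-R_2$. Applying the operator to $y$ gives $k_1k_2y_{[12]}$. The new matrices $R$ are read off from the new seeds. We collect the results.

**Proposition 4.** *Any two transformations (11) with $\Delta$ invertible commute. With $\Delta$ defined by (14) and $\Sigma=(R_1-R_2)\Delta^{-1}$, their composite is*
$$
\begin{gathered}
\sigma_{[12]}=\sigma-\Sigma_{01},\qquad q_{[12]}=q+\operatorname{str}\Sigma,\qquad k_1k_2\,y_{[12]}=-k_1\Sigma y_{[1]}-R_1y,\\
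R_{1[2]}=\Delta R_1\Delta^{-1},\qquad R_{2[1]}=\Delta R_2\Delta^{-1}.
\end{gathered}\tag{15}
$$
*No derivative occurs in these formulas.*

In the Mao–Liu case $R_i=k_i^2$, the equation for $y_{[12]}$ becomes
$$
\Delta y_{[12]}=k_2y_{[1]}-k_1y_{[2]}. \tag{16}
$$
To write this case in components, set $d=k_1^2-k_2^2$, $s=\sigma_{[1]}-\sigma_{[2]}$, $\ell_i=p/p_{[i]}$ and
$$
\begin{aligned}
A&=k_2\ell_2-k_1\ell_1,& \Omega&=k_1\ell_1(\chi_{[1]}-\chi)-k_2\ell_2(\chi_{[2]}-\chi),& B&=A-q_{[1]}+q_{[2]},\\
A'&=k_2\ell_1-k_1\ell_2,& \Omega'&=k_1\ell_2(\chi_{[2]}-\chi)-k_2\ell_1(\chi_{[1]}-\chi).
\end{aligned}
$$
Then $G\Delta G^{-1}=\begin{pmatrix}A&-s\\ \Omega&B\end{pmatrix}$ and $G\Delta y_{[12]}=(A',\Omega')^T$. We invert the matrix and use $A\Omega'-A'\Omega=d\,\ell_1\ell_2(\chi_{[1]}-\chi_{[2]})$ to obtain
$$
\begin{aligned}
\frac{p}{p_{[12]}}&=\frac{A'}{A}+\frac{d\,\ell_1\ell_2\,s\,(\chi_{[1]}-\chi_{[2]})}{A^2B},&
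\sigma_{[12]}&=\sigma-\frac{d\,s}{AB},\\
\chi_{[12]}&=\chi+\frac1B\Big(\Omega-\frac{p_{[12]}}{p}\,\Omega'\Big),&
q_{[12]}&=q+d\Big(\frac1A-\frac1B-\frac{(A+B)\,s\,\Omega}{A^2B^2}\Big).
\end{aligned}\tag{17}
$$
The first row is the $\theta=0$ part of the superposition formula in [6]. The second row closes the system without the auxiliary relations used there.

## 4 Discrete equations

We now read $[i]$ as the shift $n_i\mapsto n_i+1$. The fields $F=(p,\sigma,\chi,q)$ live on vertices, and $R_i\in\mathcal A$ lives on edges of direction $i$. Equations (14) and (15) then form a lattice system. Opposite edges of a plaquette carry conjugate matrices, so each strip of the lattice carries two spectral parameters.

On each edge, use the Lemma to define $S_i^\pm\in\mathcal A$ by
$$
(S_i^\pm)_{01}=\sigma-\sigma_{[i]},\qquad \operatorname{str}S_i^\pm=q_{[i]}-q,\qquad S_i^+y=-k_iy_{[i]},\qquad k_iS_i^-y_{[i]}=-R_iy .
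$$

Let $F$, $F_{[i]}$ and $R_i$ be given at one corner of a cube of any dimension. We assume that they are generic, meaning that the inverses needed to fill the cube exist. Such data can always be realized by Bäcklund transformations.

To see this, take the constant solution of (7) with fields $F$, for which $Q=0$. Choose seeds by
$$
\Phi_{i,xx}=\Phi_iR_i,\qquad \Phi_i|_{x=0}=1,\qquad \Phi_{i,x}|_{x=0}=S_i^+ .
$$
At $x=0$, the $i$-th transformation produces exactly $F_{[i]}$ and $R_i$.

Apply the transformations in a set $I$ of directions, in any order. Each step multiplies the remaining seeds by matrices $\pm\Delta$, so they stay invertible near $x=0$. The composite $T_I$ is monic of order $|I|$ and annihilates the $\Phi_i$ with $i\in I$.

The partial composites reduce the Wronski matrix of these seeds to triangular form with invertible diagonal. So $T_I$ is the only such operator, and it does not depend on the order. The same is then true of the vertex fields and of the edge matrices $(T_I\Phi_j)R_j(T_I\Phi_j)^{-1}$, $j\notin I$. By Proposition 4, their values at $x=0$ satisfy (15) on every face. By induction on $|I|$, every way of filling the cube with (15) gives these values.

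The same realization gives a Lax pair. At each vertex define $X$ by $Xy=y_x$ and $X_{01}=\operatorname{str}X=0$. From (11) we get $k_i(y_{[i]x}+S_iy_{[i]})=-R_iy$. Hence $S_i^+=S_i-X$ and $S_i^-=S_i+X_{[i]}$. In the variables $(\psi,\psi_x-X\psi)$, the Darboux matrix (13) becomes
$$
M_i=\begin{pmatrix}1&0\\-S_i^-&1\end{pmatrix}\begin{pmatrix}0&1\\ \lambda-R_i&0\end{pmatrix}\begin{pmatrix}1&0\\-S_i^+&1\end{pmatrix},
$$
which depends only on the lattice data of one edge. We have thus established the following.

**Proposition 5.** *The lattice system (14), (15) is consistent around cubes of every dimension, and it implies $M_{2[1]}M_1=M_{1[2]}M_2$ for all $\lambda$. In particular, both statements hold for system (17).*

The zero-curvature equation also returns the vertex equations. The top block row of $M_{2[1]}M_1$ is $(\lambda-R_1+\Sigma S_1^+,\,-\Sigma)$, where $\Sigma=S_1^-+S^+_{2[1]}$. Equating it with its counterpart gives $\Sigma\Delta=R_1-R_2$. The quantities $\Sigma_{01}$, $\operatorname{str}\Sigma$ and $\Sigma y_{[1]}$ then give the first line of (15).

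## 5 Continuum limits

The full continuum limit, in which both lattice steps tend to zero, was mentioned but not carried out in [6]. We derive it for $R_i=k_i^2$. Let $h_i=1/k_i=\varepsilon c_i$, with fixed nonzero $c_i$ and $c_1^2\neq c_2^2$. Sample smooth fields at
$$
x=n_1h_1+n_2h_2,\qquad t=-\tfrac1{12}(n_1h_1^3+n_2h_2^3).
$$
Expansion about the centre of a plaquette gives, for any field $f$,
$$
\frac{f_{[12]}-f}{h_1+h_2}=\partial_+f+O(\varepsilon^4),\qquad \frac{f_{[1]}-f_{[2]}}{h_1-h_2}=\partial_-f+O(\varepsilon^4),
$$
where
$$
\partial_\pm=\partial_x+\tfrac1{24}(h_1\pm h_2)^2\partial_x^3-\tfrac1{12}(h_1^2\mp h_1h_2+h_2^2)\partial_t,\qquad
\partial_+-\partial_-=\tfrac16h_1h_2(\partial_t+\partial_x^3).
$$

Write $\Delta=(k_2-k_1)(1+h_1h_2H)$. Then (14) gives
$$
H_{01}=-\partial_-\sigma+O(\varepsilon^4),\qquad \operatorname{str}H=\partial_-q+O(\varepsilon^4),\qquad Hy=-\tfrac12y_{xx}+O(\varepsilon).
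$$
By (4) and the Lemma, $H=-\frac12Q+O(\varepsilon)$. Moreover,
$$
\Sigma=-(k_1+k_2)+(h_1+h_2)\big(H-h_1h_2H^2+O(\varepsilon^4)\big).
$$
Subtracting the first equation of (14) from (16) gives $\Delta(y_{[12]}-y)=(k_1+k_2)(y_{[1]}-y_{[2]})$. Up to $O(\varepsilon^4)$, the lattice equations therefore read
$$
(\partial_+-\partial_-)y=-h_1h_2H\partial_+y,\quad
(\partial_+-\partial_-)\sigma=h_1h_2(H^2)_{01},\quad
(\partial_+-\partial_-)q=-h_1h_2\operatorname{str}H^2 .
$$
Dividing by $h_1h_2/6$ gives (8) up to $O(\varepsilon)$.

**Proposition 6.** *The full continuum limit of (17) is the potential SKdV$_{-2}$ system (3).*

## 6 Soliton solutions and the Hirota substitution

Start from $v=1$, $\gamma=0$. Put $\xi_j=\kappa_jx-4\kappa_j^3t$ and $E_j^\pm=(k_1\pm\kappa_j)^{n_1}(k_2\pm\kappa_j)^{n_2}e^{\pm\xi_j}$, and take
$$
\phi_j=\begin{cases}(1+\theta\zeta_j)E_j^++(c_j+\theta\zeta_j')E_j^-,& j\text{ even},\\[2pt] (\theta+\zeta_j)E_j^++(c_j\theta+\zeta_j')E_j^-,& j\text{ odd}.\end{cases} \tag{18}
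$$
Here $\kappa_j,c_j$ are even constants and $\zeta_j,\zeta_j'$ are odd constants. These seeds satisfy (9) with $\Lambda=\operatorname{diag}(\kappa_j^2)$, so (10) gives a solution of (2) at every lattice site.

They also satisfy $\Phi_{[i]}=(\partial+k_i)\Phi$. Thus $T_{[i]}(\partial+k_i)$ annihilates $\Phi$, and $T(\partial-k_i)$ annihilates $\Phi_{[i]}$. Right division gives
$$
T_{[i]}(\partial+k_i)=(\partial-S_i)T,\qquad T(\partial-k_i)=(\partial+S_i)T_{[i]},
$$
where $S_i=S_{[i]}-S-k_i$ and $S$ is the subleading coefficient of $T$ defined in Section 2.

It follows that $(\partial+S_i)(\partial-S_i)=\tilde{\mathcal L}-k_i^2$ and $k_i\tilde y_{[i]}=(\partial-S_i)\tilde y$. So (11) holds on every edge, with $R_i=k_i^2$. Both composites around a plaquette equal $T_{[12]}(\partial+k_1)(\partial+k_2)T^{-1}$, so the calculation of Section 3 applies.

**Proposition 7.** *With the seeds (18), the superfields $v=\tau/\tau'$ and $\gamma=\mathcal D\ln\tau$ solve (2) in $(x,t)$, and their components solve (17) in $(n_1,n_2)$. No relation is required among the $2n$ wave numbers and the $4n$ fermionic parameters.*

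When the odd fields vanish, $Q$ is diagonal. The system then splits into the modified KdV equation for $u$ and a KdV equation for $Q_{11}$. Even seeds create solitons of the first equation, and odd seeds create solitons of the second.

The simplest collision of the two kinds comes from $\phi_0=\cosh\xi_0$ and $\phi_1=\zeta e^{\xi_1}+\theta\cosh\xi_1$, with $\zeta\neq0$ odd, $\kappa_0\kappa_1\neq0$ and $\kappa_0^2\ne\kappa_1^2$. Formula (10) gives
$$
\begin{aligned}
p&=\coth\xi_0,& q&=\kappa_0\tanh\xi_0-\kappa_1\tanh\xi_1,\\
\chi&=0,& \sigma&=\zeta(1+\tanh\xi_1)(\kappa_0\tanh\xi_0-\kappa_1).
\end{aligned}\tag{19}
$$
For real $\kappa_j$, the shift $\xi_0\to\xi_0+i\pi/4$ makes this solution regular for real $x,t$. The classical tau functions of its bosonic limit are $\cosh\xi_0$ and $\sinh\xi_0$ for the modified KdV equation, and $\cosh\xi_1$ for the KdV equation.

Now let $(x,t)$ be complex, and use $z_j=\xi_j-i\pi/2$ as coordinates near the point $z_0=z_1=0$. Suppose that $\beta|_{\theta=0}=2\sigma_x$ is a finite sum of quotients $g/f$ of holomorphic Grassmann-valued functions. Suppose also that the body of each $f$ is a nonvanishing function times a power of $z_0$ alone or of $z_1$ alone.

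Expand each $1/f$ in its nilpotent part. No term of the resulting Laurent series has negative powers of both $z_0$ and $z_1$. However,
$$
\sigma=\zeta(1+\coth z_1)(\kappa_0\coth z_0-\kappa_1),
$$
so $\sigma_x$ contains the term $-\zeta\kappa_0^2z_0^{-2}z_1^{-1}$. This is a contradiction.

The components of any derivative of $\ln f$, for a superfield $f$, are quotients whose denominators are powers of its lowest component. Also, $\beta$ is linear in $J$. We therefore obtain the following obstruction.

**Proposition 8.** *For the solution (19), neither $\beta$ nor $J$ is a finite linear combination of derivatives and superderivatives of $\ln f_1,\dots,\ln f_l$, where the $f_j$ are entire superfields whose bodies are, up to nonvanishing factors, powers of $\cosh\xi_0$, $\sinh\xi_0$ or $\cosh\xi_1$.*

Thus no logarithmic substitution that deforms the classical tau functions can cover all solitons of SKdV$_{-2}$, however many tau functions it uses. The proposition does not exclude bilinear forms based on substitutions of another kind.
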